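# Countably additive dilations of quantum measures: counterexamples and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Hu, Larson and Liu asked whether every countably additive operator-valued quantum measure dilates to a countably additive projection-valued measure on some Banach space. We show that the answer is no, even for measures with values in $B(\ell_2)$, and we determine the σ-finite von Neumann algebras for which it is yes. For measures acting on Hilbert space, these are the direct sums of a finite algebra and an atomic algebra. For measures acting on arbitrary Banach spaces, they are the finite algebras. We also show that the normal dilation conjecture of Han, Larson, Liu and Liu holds exactly for finite algebras.

## 1. Introduction

Throughout, $M$ is a σ-finite von Neumann algebra and Banach spaces are complex. A bounded linear map $\phi:M\to B(X,Y)$ is *normal* if $y^*(\phi(\cdot)x)\in M_*$ for all $x\in X$ and $y^*\in Y^*$. A *dilation* of $\phi$ is a factorization
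$$\phi(a)=S\pi(a)T,$$
where $Z$ is a Banach space and $T:X\to Z$, $S:Z\to Y$ and $\pi:M\to B(Z)$ are bounded and linear. The dilation is *normal*, *homomorphic* or *Jordan* when $\pi$ is normal, a homomorphism or a Jordan homomorphism.

A *quantum measure* is a bounded map from the projections of $M$ to $B(X)$ that is additive on orthogonal pairs. If $M$ has no type $\mathrm I_2$ summand, it extends uniquely to a bounded linear map on $M$, by Bunce and Wright [BW]. The measure is countably additive exactly when its extension is normal. It is projection-valued (that is, idempotent-valued) exactly when its extension is a Jordan homomorphism [HHLL, §§2–3].

Say that $(M,X)$ has the **dilation property** if every normal map $M\to B(X)$ has a normal Jordan dilation. In the absence of an $\mathrm I_2$ summand, this says that every countably additive $B(X)$-valued quantum measure has a countably additive projection-valued dilation.

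### Previous results

Han, Larson, B. Liu and R. Liu [HLLL] proved that every bounded linear map has a homomorphic dilation. Two problems about continuity remained.

* **Conjecture** [HLLL, Introduction]. In the separable Hilbert space setting, every normal map has a normal homomorphic dilation on a separable Banach space.
* **Question** [HHLL]. Does every countably additive quantum measure have a countably additive projection-valued dilation?

Beyond the classical case of completely bounded maps, normal dilations were known for:

* atomic abelian algebras, and maps into $B(H)$ that are ultraweak-to-strong continuous on the unit ball [HLLL];
* all abelian algebras [HLL];
* algebras without an $\mathrm I_2$ summand, when $X=\ell_p$ with $1\le p<2$, or $X$ has the Schur property, or the measure has bounded $p$-variation [HHLL].

See [FHLS] for a recent account and for the geometry of dilation spaces in the commutative case.

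### New results

An algebra is *atomic* if it is a direct product of type I factors.

**Theorem A.** *The following are equivalent.*

1. *$M$ is the direct sum of a finite algebra and an atomic algebra.*
2. *$(M,H)$ has the dilation property for every Hilbert space $H$.*
3. *$(M,X)$ has the dilation property whenever $X$ is complemented in a space with an unconditional finite-dimensional decomposition.*
4. *$(M,\ell_p)$ has the dilation property for some $p\in[2,\infty)$.*

Thus every σ-finite factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$ carries a countably additive $B(\ell_2)$-valued quantum measure with no countably additive projection-valued dilation on any Banach space. So does $L_\infty[0,1]\bar\otimes B(\ell_2)$. The restriction $p<2$ in [HHLL] is therefore sharp. On the other hand, in Gleason's original setting $M=B(\ell_2)$, all countably additive measures acting on Hilbert space do dilate.

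**Theorem B.** *The following are equivalent.*

1. *$M$ is finite.*
2. *For every Banach space $X$, every normal map $M\to B(X)$ has a normal homomorphic dilation.*
3. *Statement 2 holds for Hilbert spaces.*
4. *$(M,X)$ has the dilation property for every Banach space $X$.*
5. *Statement 4 holds for separable reflexive spaces.*

*If $M$ is finite and $M_*$ and $X$ are separable, the dilation space can be chosen separable. If $M\subset B(H)$ is not finite, some normal map $M\to B(H)$ has neither a normal homomorphic dilation nor a homomorphic dilation on a separable space.*

Section 2 characterizes the individual maps that dilate, and Section 3 proves the positive part of Theorem A. The main work is the counterexample in Sections 4–6. We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|_1$ denotes the trace norm of a matrix.

## 2. A criterion for dilation

"Strong" means σ-strong. On bounded sets this topology is given by $\omega(a^*a)^{1/2}$, for any faithful normal state $\omega$.

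Akemann proved that the Mackey and strong\* topologies agree on bounded sets ([A]; [T, Theorem III.5.7]). We use this in the following form.

**(Ak)** *Let $f:M\to Y$ be bounded and linear, with $f^*(Y^*)\subset M_*$. If $(a_n)$ is bounded and $a_n\to0$, $a_n^*\to0$ strongly, then $\|f(a_n)\|\to0$.*

Indeed, $f^*$ maps the unit ball of $Y^*$ onto a weakly compact, absolutely convex subset of $M_*$.

Call a bounded linear $f:M\to Y$ *left continuous* if $\|f(a_n)\|\to0$ for every bounded sequence with $a_n\to0$ strongly. Call it *right continuous* if this holds whenever $a_n^*\to0$ strongly. Each class is a norm-closed subspace of $B(M,Y)$.

A bounded linear map $\phi:M\to B(X,Y)$ is left (right) continuous if every $\phi(\cdot)x$ is. Such a map is countably additive on projections, hence normal. We say that $\phi$ **splits** if $\phi=\phi_L+\phi_R$, where $\phi_L,\phi_R:M\to B(X,Y)$ are bounded, $\phi_L$ is left continuous and $\phi_R$ is right continuous. A related left/right dichotomy for subsets of noncommutative $L_p$-spaces appears in [RX].

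**Theorem 2.1.** *Let $\phi:M\to B(X,Y)$ be normal.*

1. *$\phi$ has a normal homomorphic dilation if and only if it is left continuous. The dilation space can then be chosen separable if $M_*$ and $X$ are separable.*
2. *If $M$ is finite, $\phi$ is left continuous.*
3. *$\phi$ has a normal Jordan dilation if and only if it splits.*

*Proof.* (1) Suppose $\phi$ is left continuous. We use the elementary dilation of [HLLL, HHLL]. Let $Z\subset B(M,Y)$ be the closed span of the maps $\phi(\cdot\,b)x$, for $b\in M$ and $x\in X$. Put
$$\pi(b)f=f(\cdot\,b),\qquad Tx=\phi(\cdot)x,\qquad Sf=f(1).$$
Then $\pi$ is a unital contractive homomorphism and $\phi=S\pi(\cdot)T$.

Every $f\in Z$ is left continuous. If $b_n\to0$ boundedly and strongly, so does $a_nb_n$ for any contractions $a_n$. Hence
$$\|\pi(b_n)f\|=\sup_{\|a\|\le1}\|f(ab_n)\|\to0.$$
So $\pi$ is left continuous, and therefore normal. If $M_*$ is separable, the unit ball of $M$ is strongly separable. This gives the assertion about separability.

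Conversely, let $\pi$ be a normal homomorphism, and let $a_n=u_n|a_n|\to0$ boundedly and strongly. By (Ak), $\pi(|a_n|)z\to0$ for each $z$. Thus $\pi(a_n)z=\pi(u_n)\pi(|a_n|)z\to0$. So $\pi$ is left continuous, and so is $S\pi(\cdot)T$.

(2) Take $\omega$ to be a trace. Then $a_n\to0$ strongly implies $a_n^*\to0$ strongly on bounded sets, and (Ak) applies.

(3) Apply (1) to the opposite algebra. It shows that the right continuous maps are those that dilate to normal antihomomorphisms. The direct sum of a homomorphism and an antihomomorphism is a Jordan homomorphism, so a map that splits has a normal Jordan dilation.

For the converse, (2) handles the finite summand of $M$. We may therefore assume that $M$ is properly infinite, so that $M\cong\mathbb M_2(M)$. Jacobson and Rickart [JR, Theorem 7] proved that a Jordan homomorphism $\pi$ of a $2\times2$ matrix ring over a unital ring is a sum $\pi_1+\pi_2$ of a homomorphism and an antihomomorphism whose ranges annihilate each other. Since $\pi_r=\pi_r(1)\pi(\cdot)$, both summands are linear, bounded and normal when $\pi$ is. Hence $\pi$ splits, and so does $S\pi(\cdot)T$. ∎

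## 3. Atomic algebras

**Proposition 3.1.** *Let $M$ be atomic and $X$ separable. Let $Y$ have an unconditional finite-dimensional decomposition with coordinate projections $Q_l$, and put*
$$c=\sup\Big\{\Big\|\sum_l\varepsilon_lQ_l\Big\|:\varepsilon_l\in\{-1,0,1\}\Big\}.$$
*Then every normal $\phi:M\to B(X,Y)$ splits, with $\|\phi_L\|\le(1+2c)\|\phi\|$.*

*Proof.* Let $(x_r)$ be dense in $X$ and put $T_r=\phi(\cdot)x_r$. Set $e_0=0$ and $E_{-1}=E_0=0$. We choose projections $e_n\uparrow1$ with $e_nMe_n$ finite-dimensional, and partial sum projections $E_n$ increasing to the identity of $Y$, so that for $r\le n$,
$$\|T_r(e_n^\perp\cdot e_n^\perp)\|\le2^{-n},\quad
\|E_{n-1}T_r(\cdot\,e_n^\perp)\|\le2^{-n},\quad
\|(1-E_n)T_r(e_n\cdot e_n)\|\le2^{-n}.\tag{3.1}$$
Given $E_{n-1}$, the first condition holds for large $e_n$ by (Ak). So does the second, because a finite-rank normal operator is both left and right continuous. Given $e_n$, the third holds for large $E_n$ by finite-dimensionality.

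Put $f_n=e_n-e_{n-1}$ and $W_n=E_n-E_{n-2}$. The $W_n$ with $n$ of a fixed parity are disjoint coordinate projections. For any operator $T:M\to Y$ and independent random signs $\varepsilon_n$, finite sums satisfy
$$\sum_nW_nT(af_n)=\mathbb E\Big(\sum_n\varepsilon_nW_n\Big)T\Big(a\sum_n\varepsilon_nf_n\Big).$$
Treating the two parities separately gives
$$\Big\|\sum_{m<n\le m'}W_nT(\cdot\,f_n)\Big\|\le2c\,\|T(\cdot\,e_m^\perp)\|.\tag{3.2}$$

Since $1-W_n=E_{n-2}+(1-E_n)$, (3.1) gives, for $n>r$,
$$\|(1-W_n)T_r(\cdot\,f_n)\|\le2^{1-n}+2^{-n}+c\,2^{1-n}.$$
Define
$$\phi_L(\cdot)x=\sum_n(1-W_n)\phi(\cdot\,f_n)x.$$
The series converges in $B(M,Y)$ for each $x=x_r$. By (3.2), its partial sums are bounded by $(1+2c)\|\phi\|\|x\|$, so it converges for every $x$. Each term is left continuous, because bounded strong convergence $a_s\to0$ implies $\|a_sf_n\|\to0$. Thus $\phi_L$ is left continuous.

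Put $\phi_R=\phi-\phi_L$. By (Ak), $\phi_R(a)x_r=\sum_nW_nT_r(af_n)$. For $s\ge m\ge r$, (3.1) and (3.2) give
$$\|\phi_R(e_s^\perp\,\cdot)x_r\|\le\sum_{n\le m}\|W_nT_r(e_s^\perp\,\cdot)\|+2c\,2^{-m}.$$
The finite sum tends to zero as $s\to\infty$, since $W_nT_r$ is normal and of finite rank. Hence $\phi_R(\cdot)x_r$ is the norm limit of the right continuous maps $\phi_R(e_s\,\cdot)x_r$. By density, $\phi_R$ is right continuous. ∎

## 4. A combinatorial obstruction

Let $N=12n$ and
$$\mathcal O=\{(i,j,k)\in[N]^3:\min(i,j)<k\}.$$
Later, $i$, $j$ and $k$ will be the levels of a row, a column and an input vector. Call a function $m:\mathcal O\to\mathbb C$ *separating* if
$$m(i,j,k)=1\ \text{ when } j<k<i,\qquad m(i,j,k)=0\ \text{ when } i<k<j.$$

A *pattern* is a map $\tau:[n]^2\to\mathcal O$ of one of the two forms
$$\tau(\beta,\alpha)=(r_\alpha,s_\beta,k_\beta)\qquad\text{or}\qquad\tau(\beta,\alpha)=(s_\beta,r_\alpha,k_\beta),$$
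where $r,s,k:[n]\to[N]$ are injective and $s_\beta<k_\beta$ for all $\beta$. Every triple in $\mathcal O$ occurs in some pattern. We regard $m\circ\tau$ as an $n\times n$ matrix.

**Lemma 4.1.** *For every $C\ge1$ there is $n$ such that each separating $m$ satisfies $\|m\circ\tau\|_1>Cn$ for some pattern $\tau$.*

*Proof.* Let $T_h$ be the $h\times h$ matrix $(1_{\alpha\ge\beta})$. By Hilbert's inequality, the matrix with zero diagonal and off-diagonal entries $1/(\alpha-\beta)$ has norm at most $\pi$. Pairing with it gives $\|T_h\|_1\ge h(\log h-1)/\pi$. Fix $h$ with $\|T_h\|_1>(2C+1)h$.

Partition the disc of radius $C$ into finitely many sets of diameter at most $1/h$. Colour each triple $i<j<k$ by the set containing $m(i,j,k)$, using one extra colour when $|m(i,j,k)|>C$. By Ramsey's theorem, we can choose a multiple $n$ of $h$, independently of $m$, so that every $6n$-element set contains a monochromatic $3h$-element set. Then $[N]$ contains $2n/h$ disjoint such sets.

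We claim that each of these sets supports an $h\times h$ array, of one of the two forms, on which $m$ has trace norm greater than $Ch$.

For the extra colour, list the set as $r_1<s_1<k_1<r_2<\cdots$ and use the first form. All diagonal entries then have modulus greater than $C$.

For any other colour, consider the two arrays
$$\begin{aligned}
&(r_\alpha,s_\beta,k_\beta),&&\text{listing the set as } s_1<k_1<r_1<s_2<k_2<r_2<\cdots,\\
&(s_\beta,r_\alpha,k_\beta),&&\text{listing the set as } s_1<\dots<s_h<k_1<r_1<k_2<r_2<\cdots.
\end{aligned}$$
For $\alpha\ge\beta$, the values of $m$ are $1$ and $0$ respectively. For $\alpha<\beta$, both triples are increasing, so the values differ by at most $1/h$. The difference of the two matrices is therefore within $h$ of $T_h$ in trace norm. One of them has trace norm greater than $Ch$, which proves the claim.

At least $n/h$ of the arrays obtained have the same form. Concatenating their sequences $r,s,k$ makes them the diagonal blocks of a pattern. The trace norm of a matrix is at least the sum of the trace norms of its diagonal blocks. ∎

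## 5. A finite-dimensional model

Fix $p\in[2,\infty)$. The Hilbert space case is $p=2$.

A *model* consists of $N$, a finite probability space $\Omega$, finite-dimensional Hilbert spaces $X_1,\dots,X_N,Y_0$, and a trilinear form $F$ on $M_0\times X_0\times Y_0$, where
$$M_0=L_\infty(\Omega;\mathbb M_N),\qquad X_0=(X_1\oplus\dots\oplus X_N)_p.$$
For any trilinear form $G$ on these spaces, put $G_{ijk}(a,x,y)=G(e_{ii}ae_{jj},x_k,y)$. We require that $F_{ijk}=0$ for $(i,j,k)\notin\mathcal O$.

A *separator* for $F$ is a trilinear form $G$ such that
$$G_{ijk}=F_{ijk}\ \text{ when } j<k<i,\qquad G_{ijk}=0\ \text{ when } i<k<j.$$

**Proposition 5.1.** *For every $C\ge1$ there is a model with $\|F\|\le2$, all of whose separators have norm at least $C/4$.*

The form will be built from a graph containing many copies of every pattern. The copies overlap enough that a single edge does not reveal which pattern it came from. They are also sparse enough to keep the form bounded.

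The graph comes from a probabilistic version of the partite construction of Nešetřil and Rödl [NR], with a masking device like that of Feige, Kilian and Naor [FKN]. The design was suggested by two-prover zero-knowledge protocols [BGKW].

### 5.1. The graph

Take $n$ and $N$ from Lemma 4.1. Put $\delta=1/(2N)$ and fix an integer $D\ge4\delta^{-5}$.

A *labelled graph* is a finite bipartite graph with vertex classes
$$K=K_1\sqcup\dots\sqcup K_D,\qquad L=L_1\sqcup\dots\sqcup L_D.$$
The sets $K_u$ and $L_v$ are its *parts*. Each $\kappa\in K$ has a *level* $k\in[N]$, and each edge has a *label* $(i,j)\in[N]^2$. An edge with label $(i,j)$, joining a vertex of level $k$ in $K_u$ to a vertex of $L_v$, has *type* $(u,v,i,j,k)$. An *embedding* is an injection preserving parts, levels, edges, non-edges and labels.

For a pattern $\tau$, let $A_\tau$ be the complete bipartite graph in which each of the $2D$ parts is a copy of $[n]$. The vertex $\beta\in K_u$ has level $k_\beta$. The edge from $\beta\in K_u$ to $\alpha\in L_v$ has type $(u,v,\tau(\beta,\alpha))$. Let $A$ be the disjoint union of all the $A_\tau$.

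**Lemma 5.2.** *There are a labelled graph $\Gamma$, a family of embedded copies of the graphs $A_\tau$ (called blocks), and a random embedding $\theta:A\to\Gamma$, such that:*

* *(a) every edge lies in a block;*
* *(b) a vertex outside a block has neighbours in at most one part of that block;*
* *(c) every 4-cycle meeting four different parts lies in a block;*
* *(d) if edges $e,e'$ of $A$ have the same type, then $\theta(e)$ and $\theta(e')$ have the same distribution.*

*Proof.* Start with $\Gamma=A$, the blocks $A_\tau$, and the identity embedding. Then (a)–(c) hold. We process the pairs $(u,v)$ one at a time. Each step preserves (a)–(c) and establishes (d) for the edges between $K_u$ and $L_v$.

Give the set $\mathcal Z=[N]^2\cup\{\text{none}\}$ any abelian group structure. For $\kappa\in K_u$ and $\lambda\in L_v$, let $c(\kappa,\lambda)\in\mathcal Z$ be the label of the edge $\kappa\lambda$, or "none" if there is no edge. Put
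$$K^*=K_u\times\mathcal Z,\qquad L^*=L_v\times\mathcal Z^{K_u},\qquad c^*\big((\kappa,z),(\lambda,f)\big)=f(\kappa)-z.$$
Give $(\kappa,z)$ the level of $\kappa$.

Consider all triples $\omega=(\sigma,\rho,h)$, where $\sigma$ is a level-preserving permutation of $K_u$, $\rho$ is a permutation of $L_v$, and $h\in\mathcal Z^{K_u}$. Define injections
$$\theta_\omega(\kappa)=\big(\sigma\kappa,\ h(\sigma\kappa)\big),\qquad
\theta_\omega(\lambda)=\big(\rho\lambda,\ h+c(\sigma^{-1}(\cdot),\lambda)\big).$$
They satisfy
$$c^*(\theta_\omega\kappa,\theta_\omega\lambda)=c(\kappa,\lambda).\tag{5.1}$$

For each $\omega$ take a copy $\Gamma_\omega$ of $\Gamma$, and identify its parts $K_u,L_v$ with their images in $K^*,L^*$. Keep all other vertices of the different copies distinct, and call them *private*. Let $\Gamma'$ be the union of the copies, and let its blocks be the blocks of the copies. By (5.1), labels are consistent and each copy is an induced subgraph. So $\theta_\omega$ extends to an embedding $\Gamma\to\Gamma'$.

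Property (a) persists. For (b), consider a block of $\Gamma_\omega$. Vertices of $\Gamma_\omega$ are covered by (b) for $\Gamma$. A vertex outside $\Gamma_\omega$ is adjacent to no private vertex of $\Gamma_\omega$. Its neighbours in the block therefore lie in $K^*$ alone or in $L^*$ alone.

For (c), a 4-cycle meeting four parts has a private vertex on each side. These two vertices are adjacent, so they belong to the same copy. That copy contains all their neighbours, and hence the cycle. Now use (c) for $\Gamma$.

Finally, compose the previous random embedding with $\theta_\omega$, where $\omega$ is uniform and independent of it. All previous equalities of distribution persist. For a fixed edge $\kappa\lambda$ between $K_u$ and $L_v$, write its image as $((\kappa',z),(\lambda',f))$. Then $(\kappa',\lambda',f)$ is uniform, subject only to $\kappa'$ having the level of $\kappa$. Also $z=f(\kappa')-c(\kappa,\lambda)$. So the distribution of the image depends only on the type of the edge. ∎

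**Lemma 5.3.** *Let $\nu,\nu'$ be probability measures on the classes $K,L$ of $\Gamma$, giving mass $1/D$ to each part. There are disjoint vertex sets $S_1,\dots,S_r$, each contained in a block, such that the edges contained in none of these sets have $\nu\times\nu'$ measure at most $2\delta$.*

*Proof.* We remove the sets one at a time. Let $W$ be the set of remaining vertices, and suppose that the edges inside $W$ have measure greater than $\delta$.

Choose $\kappa,\kappa'$ according to $\nu$ and $\lambda,\lambda'$ according to $\nu'$, independently. By two applications of Cauchy–Schwarz, all four pairs are edges inside $W$ with probability greater than $\delta^4$. Two of the four vertices lie in the same part with probability at most $2/D\le\delta^4/2$.

We can therefore fix $\kappa,\lambda,\lambda'$ so that the vertices $\kappa'\in W$ completing a 4-cycle on four different parts have $\nu$-measure greater than $\delta^4/2$. By (c), some block $b$ contains $\lambda$ and $\lambda'$. By (b), it contains all these $\kappa'$. Remove $S=W\cap b$.

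The process stops after at most $2\delta^{-4}$ steps. At each step, (b) shows that the edges between $S$ and $W\setminus S$ have measure at most $2/D$. So the total measure of the edges left out is at most $\delta+4\delta^{-4}/D\le2\delta$. ∎

### 5.2. Proof of Proposition 5.1

Let $Y_0=\ell_2(L)$. Let $X_k$ be the $\ell_2$-space on the vertices of level $k$, with its norm multiplied by $N^{1/2-1/p}$. Then $X_0=\mathbb C^K$ and $\|x\|_2\le\|x\|_{X_0}$.

Let $\Omega=[D]^2\times\{\pm1\}^{K\cup L}$, with uniform measure and coordinates $(u,v,g)$. Define
$$B_0(x,y)(u,v,g)=D\sum_{\substack{\kappa\in K_u,\ \lambda\in L_v\\ \kappa\lambda\text{ an edge}}}x_\kappa y_\lambda\,g_\kappa g_\lambda\,e_{\operatorname{label}(\kappa\lambda)},$$
where $e_{(i,j)}=e_{ij}$ is a matrix unit. Put
$$F(a,x,y)=\mathbb E_\Omega\sum_{i,j}a_{ij}B_0(x,y)_{ij}.$$
By (a), this is a model.

**The upper bound.** Write $x|_{K_u}=\xi_u\hat x|_{K_u}$ and $y|_{L_v}=\eta_v\hat y|_{L_v}$, where $\xi_u,\eta_v\ge0$ and $\hat x,\hat y$ have $\ell_2$-norm one on each part. Apply Lemma 5.3 with $\nu(\kappa)=|\hat x_\kappa|^2/D$ and $\nu'(\lambda)=|\hat y_\lambda|^2/D$. Let $\delta_{uv}$ be the sum of $|\hat x_\kappa\hat y_\lambda|^2$ over the edges between $K_u$ and $L_v$ that are left out. Then $\sum_{u,v}\delta_{uv}\le2\delta D^2$.

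Fix $(u,v)$ and consider the sum defining $D^{-1}B_0(\hat x,\hat y)$. By the definition of a pattern, the edges inside $S_s$ contribute a matrix of rank at most one, with trace norm
$$\|\hat x|_{K_u\cap S_s}\|_2\,\|\hat y|_{L_v\cap S_s}\|_2.$$
These numbers sum to at most $1$, because the $S_s$ are disjoint.

The edges left out contribute a matrix whose expected squared Hilbert–Schmidt norm is $\delta_{uv}$, since the functions $g_\kappa g_\lambda$ are orthonormal. Its expected trace norm is at most $\sqrt{N\delta_{uv}}$. By Cauchy–Schwarz,
$$\mathbb E_\Omega\|B_0(x,y)\|_1\le\frac1D\sum_{u,v}\xi_u\eta_v\big(1+\sqrt{N\delta_{uv}}\big)\le\big(1+\sqrt{2N\delta}\big)\|x\|_2\|y\|_2.$$
Hence $\|F\|\le2$.

**The lower bound.** Let $G$ be a separator. For an edge $e=\kappa\lambda$ of type $(u,v,i,j,k)$, put
$$a_e=1_{(u,v)}\,g_\kappa g_\lambda\,e_{ij}\in M_0,\qquad \gamma(e)=D\,G(a_e,e_\kappa,e_\lambda).$$
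Since $F(a_e,e_\kappa,e_\lambda)=1/D$, we have $\gamma(e)=1$ if $j<k<i$, and $\gamma(e)=0$ if $i<k<j$.

For $(i,j,k)\in\mathcal O$, choose edges $e^{uv}$ of $A$ of type $(u,v,i,j,k)$, and put
$$m(i,j,k)=D^{-2}\sum_{u,v}\mathbb E_\theta\,\gamma(\theta e^{uv}).$$
By (d), this does not depend on the choice of edges. The function $m$ is separating.

Fix a pattern $\tau$, a contraction $w\in\mathbb M_n$, and a value of $\theta$. Let $\kappa_{u\beta}$ and $\lambda_{v\alpha}$ be the vertices of $\theta(A_\tau)$. For independent random signs $\varepsilon_{u\beta},\varepsilon'_{v\alpha}$, put
$$x=\frac1{\sqrt{nD}}\sum_{u,\beta}\varepsilon_{u\beta}e_{\kappa_{u\beta}},\qquad
y=\frac1{\sqrt{nD}}\sum_{v,\alpha}\varepsilon'_{v\alpha}e_{\lambda_{v\alpha}},$$
$$a=\sum_{u,v,\beta,\alpha}w_{\beta\alpha}\,\varepsilon_{u\beta}\varepsilon'_{v\alpha}\,a_{\kappa_{u\beta}\lambda_{v\alpha}}.$$
Then $\|y\|=1$ and $\|x\|=(N/n)^{1/2-1/p}<4$. At each point of $\Omega$, the matrix $a$ is a copy of $w$ or its transpose, with the signs of some rows and columns changed. So $\|a\|\le1$.

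Averaging over the signs gives
$$\mathbb E\,G(a,x,y)=\frac1{nD^2}\sum_{u,v,\beta,\alpha}w_{\beta\alpha}\,\gamma(\kappa_{u\beta}\lambda_{v\alpha}).$$
Averaging over $\theta$ as well gives
$$\frac1n\Big|\sum_{\beta,\alpha}w_{\beta\alpha}\,m(\tau(\beta,\alpha))\Big|\le4\|G\|.$$
Thus $\|m\circ\tau\|_1\le4n\|G\|$ for every $\tau$. Lemma 4.1 gives $\|G\|\ge C/4$. ∎

## 6. From models to normal maps

Put $\mathcal M=L_\infty[0,1]\bar\otimes B(\ell_2)$ and $q=p/(p-1)\le2$.

**Proposition 6.1.** *For every model $F$ there is a normal map $\phi:\mathcal M\to B(X,Y)$ with the following properties.*

* *$X$ and $Y$ are countable $\ell_p$-sums of finite-dimensional Hilbert spaces.*
* *$\|\phi\|\le\|F\|+1$.*
* *Every splitting of $\phi$ yields a separator $G$ for $F$ with $\|G\|\le\|\phi_L\|$.*

*Proof.* We place the model along every branch of an infinitely branching tree. Its levels are put at random depths, which is what keeps the norm under control.

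**Construction.** The parameters $0<\varepsilon<1$ and $R\in\mathbb N$ will be chosen below. Put $\Delta=(R+1)^N$ and $h_l=(R+1)^{N-l}$. A *placement* is a sequence $d=(d_1<\dots<d_N)$ of the form
$$d_l=r_1h_1+\dots+r_lh_l,\qquad r_1,\dots,r_N\in[R].$$
Give the set $\mathcal D$ of placements its uniform measure. Summing geometric series gives
$$d_N<d_l+h_l\le\Delta\qquad(1\le l\le N).\tag{6.1}$$

Let $\mathcal N=\bigcup_{s=1}^\Delta\mathbb N^s$ be the set of *nodes*, and $\Lambda=\mathbb N^\Delta$ the set of *leaves*. Write $t|s$ for the initial segment of $t$ of length $s$, and $[v]$ for the set of leaves extending the node $v$. Realize $\mathcal M$ as
$$L_\infty\big(\mathcal D\times\Omega\times\{\pm1\}^\Lambda\big)\bar\otimes B(\ell_2(\mathcal N)),$$
and let $\zeta_t$, $t\in\Lambda$, be the coordinate signs. The predual consists of the integrable trace-class-valued functions, with pairing $\langle a,b\rangle=\mathbb E\sum_{v,w}a_{vw}b_{vw}$.

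Let $X$ consist of the families $x=(x^d(v))$, where $d\in\mathcal D$, the node $v$ has length $d_k$ for some $k$, and $x^d(v)\in X_k$. Its norm is given by
$$\|x^d\|^p=\sum_v\|x^d(v)\|^p,\qquad\|x\|^p=\mathbb E_d\|x^d\|^p.$$
Let $Y$ be the dual of $\ell_q(\Lambda;Y_0)$.

Write
$$F(a,x,y)=\mathbb E_\Omega\sum_{(i,j,k)\in\mathcal O}a_{ij}\,b_{ijk}(x_k,y),$$
where the $b_{ijk}$ are bilinear maps into the functions on $\Omega$. Choose $c$ such that $|b_{ijk}(x_k,y)|\le c\|x_k\|\|y\|$ pointwise. For $x\in X$ and finitely supported $y\in\ell_q(\Lambda;Y_0)$, define $B(x,y)\in\mathcal M_*$ on the fibre over $d$ by
$$B^d(x,y)=\sum_{t\in\Lambda}\ \sum_{(i,j,k)\in\mathcal O}\zeta_t\,b_{ijk}\big(x^d(t|d_k),y_t\big)\,e_{t|d_i,\,t|d_j}.\tag{6.2}$$
We will prove that $\|B\|\le\|F\|+1$. The formula $\langle\phi(a)x,y\rangle=\langle a,B(x,y)\rangle$ then defines the normal map $\phi$.

Assume $\|y\|=1$, and define a probability measure on $\Lambda$ by $\mu(E)=\sum_{t\in E}\|y_t\|^q$. In Steps 1–3 we consider only leaves with $y_t\ne0$. In Steps 1 and 2 the placement $d$ is fixed, and the norm of a sum is its expected trace norm.

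**Step 1: two crude estimates.** Fix $(i,j,k)\in\mathcal O$ and $E\subset\Lambda$, and put $l=\min(i,j)<k$. Let $\Sigma$ be the part of (6.2) with this triple and with $t\in E$. We claim that
$$\|\Sigma\|\le c\,\|x^d\|\,\mu(E)^{1/q}.\tag{6.3}$$
If $\mu[t|d_{l+1}]\le\varepsilon\,\mu[t|d_l]$ for all $t\in E$, we also claim that
$$\|\Sigma\|\le c\,\varepsilon^{1/(2q)}\|x^d\|.\tag{6.4}$$

Group the terms according to $w=t|d_l$. Each group lies in a single row or a single column, so its trace norm equals its Hilbert–Schmidt norm. For the nodes $v$ of length $d_k$ extending $w$, put
$$c_v=\|x^d(v)\|\,\mu(E\cap[v])^{1/q},\qquad \rho_w=\Big(\sum_v\|x^d(v)\|^p\Big)^{1/p}.$$
Since the $\zeta_t$ are orthonormal and $q\le2$, the group has norm at most $c(\sum_vc_v^2)^{1/2}$. Hölder's inequality gives $\sum_vc_v\le\rho_w\,\mu(E\cap[w])^{1/q}$. Summing over $w$ and using Hölder again proves (6.3).

Under the extra hypothesis, $\max_vc_v\le\varepsilon^{1/q}\rho_w\,\mu[w]^{1/q}$, because $k\ge l+1$. Hence $(\sum_vc_v^2)^{1/2}\le\varepsilon^{1/(2q)}\rho_w\,\mu[w]^{1/q}$. Summing over $w$ proves (6.4).

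**Step 2: a stopping time.** For a leaf $t$, let $l(t)$ be the least $l<N$ such that
$$\mu[t|d_{l+1}]>\varepsilon\,\mu[t|d_l].$$
Put $l(t)=N$ if there is no such $l$. Call $t$ *bad* if $l=l(t)<N$ and $\mu[t|d_N]\le\frac12\mu[t|d_{l+1}]$. Let $\mathrm{Bad}_d$ be the set of bad leaves.

We divide the terms of (6.2) into three classes.

* The terms with $\min(i,j)<l(t)$ contribute at most $cN^3\varepsilon^{1/(2q)}\|x^d\|$, by (6.4). They include all terms with $l(t)=N$.
* The other terms with $t$ bad contribute at most $cN^3\mu(\mathrm{Bad}_d)^{1/q}\|x^d\|$, by (6.3).
* In the remaining terms, $t$ is not bad, $l(t)<N$, and $\min(i,j)\ge l(t)$.

Group the third class according to the node $w=t|d_{l+1}$, where $l=l(t)$. The event $l(t)=l$ depends only on $t|d_{l+1}$, so the distinct nodes $w$ are pairwise incomparable.

All leaves in the group of $w$ have the same restriction $t|d_N$, because that restriction carries more than half of $\mu[w]$. Thus
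$$x^w=\sum_{k>l}x^d(t|d_k)\in X_0$$
is the same for all of them, and so is the placement of rows and columns. Only indices $k>l$ occur in the group, since $k>\min(i,j)\ge l$.

The sum of the group is therefore a copy of the matrix function representing
$$F\Big(\,\cdot\,,\ x^w,\ \sum_{t\text{ in the group}}\zeta_ty_t\Big),$$
compressed to the rows and columns $i,j\ge l$. Since $Y_0$ is a Hilbert space and $q\le2$, its norm is at most $\|F\|\,\|x^w\|\,\mu[w]^{1/q}$.

The vectors $x^w$ use disjoint coordinates of $x^d$, and the sets $[w]$ are disjoint. By Hölder, the third class contributes at most $\|F\|\|x^d\|$. Altogether,
$$\|B^d(x,y)\|\le\Big(\|F\|+cN^3\varepsilon^{1/(2q)}+cN^3\mu(\mathrm{Bad}_d)^{1/q}\Big)\|x^d\|.\tag{6.5}$$

**Step 3: a leaf is rarely bad.** Fix $t$, $l<N$ and $r_1,\dots,r_l$. The function
$$f(r)=\mu\big[t|(d_l+rh_{l+1})\big],\qquad 0\le r\le R+1,$$
is positive and nonincreasing. If $t$ is bad and $l(t)=l$, then by (6.1) the value $r=r_{l+1}$ satisfies
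$$f(r)>\varepsilon f(0),\qquad f(r+1)\le\tfrac12f(r).$$
At most $1+\log_2(1/\varepsilon)$ values of $r$ can do so. Consequently
$$\mathbb E_d\,\mu(\mathrm{Bad}_d)\le\frac{N\big(1+\log_2(1/\varepsilon)\big)}{R}.$$
Average (6.5) over $d$ and apply Hölder. Choosing first $\varepsilon$ small and then $R$ large gives $\|B\|\le\|F\|+1$.

**Step 4: extracting a separator.** For $d\in\mathcal D$ and $t\in\Lambda$, define three linear maps.

* For $a\in M_0$, let $\alpha_{d,t}(a)\in\mathcal M$ equal $\zeta_t\sum_{i,j}a_{ij}e_{t|d_i,\,t|d_j}$ on the fibre over $d$, and zero on the other fibres.
* For $x\in X_0$, let $\xi_{d,t}(x)\in X$ have the entry $x_k$ at $(d,t|d_k)$ for each $k$, and zero elsewhere.
* For $y\in Y_0$, let $\eta_t(y)$ have the entry $y$ at $t$, and zero elsewhere.

For a bounded map $\psi:\mathcal M\to B(X,Y)$, put
$$G^t_\psi(a,x,y)=\sum_{d\in\mathcal D}\big\langle\psi(\alpha_{d,t}a)\,\xi_{d,t}x,\ \eta_ty\big\rangle.$$
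By (6.2), $G^t_\phi=F$. For any signs $\sigma_d$, we have $\|\sum_d\sigma_d\alpha_{d,t}a\|=\|a\|$ and $\|\sum_d\sigma_d\xi_{d,t}x\|=\|x\|$. Averaging over these signs gives $\|G^t_\psi\|\le\|\psi\|$.

Suppose that $\phi=\phi_L+\phi_R$ is a splitting. Taking iterated limits along a free ultrafilter on $\mathbb N$, define
$$G=\lim_{t_1}\lim_{t_2}\cdots\lim_{t_\Delta}G^t_{\phi_L}.$$
Then $\|G\|\le\|\phi_L\|$.

Let $i<k<j$. Fix $d$ and $t|d_k$, which fixes the vector $\xi_{d,t}(x_k)$. The element $\alpha_{d,t}(e_{ii}ae_{jj})$ is supported in the column $t|d_j$. So it tends strongly to zero along every sequence of leaves whose $d_j$-th coordinate tends to infinity.

By left continuity, the $d$-th term of $(G^t_{\phi_L})_{ijk}$ tends to zero as $t_{d_j}\to\infty$, uniformly in the other coordinates after position $d_k$. Its iterated limit is therefore zero. Hence $G_{ijk}=0$.

If $j<k<i$, the same argument with rows shows that $(G^t_{\phi_R})_{ijk}$ has iterated limit zero. Hence $G_{ijk}=F_{ijk}$. So $G$ is a separator. ∎

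**Corollary 6.2.** *For each $p\in[2,\infty)$, some normal map $\mathcal M\to B(\ell_p)$ does not split.*

*Proof.* Propositions 5.1 and 6.1 give normal maps $\phi^C:\mathcal M\to B(X^C,Y^C)$, for $C=1,2,\dots$, with $\|\phi^C\|\le3$. In any splitting of $\phi^C$, the left part has norm at least $C/4$.

Their $\ell_p$-direct sum is bounded and normal. A splitting of it would compress to uniformly bounded splittings of all the $\phi^C$, which is impossible. Finally, a countably infinite $\ell_p$-sum of nonzero finite-dimensional Hilbert spaces is isomorphic to $\ell_p$ [P]. ∎

## 7. A counterexample on $B(\ell_2)$

**Proposition 7.1.** *There are a separable reflexive space $W$ and a normal map $B(\ell_2)\to B(W)$ that does not split.*

*Proof.* Given $C$, take $n$ and $N$ from Lemma 4.1. Let $\mathcal N=\bigcup_{s=1}^N\mathbb N^s$. For $t\in\mathbb N^N$, write $t|(i,j,k)=(t|i,t|j,t|k)$. Let $\mathcal E$ be the set of all such triples with $(i,j,k)\in\mathcal O$.

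Put $X=\ell_2(\mathcal N)$. Let $Y$ be $\ell_2(\mathcal E)$ with the equivalent norm
$$\|f\|=\max\Big\{\frac{\|f\|_2}{\sqrt{2N}},\ \sup\frac1{\sqrt n}\Big|\sum_{\beta,\alpha}\varepsilon_\beta\varepsilon'_\alpha\,f\big(t|\tau(\beta,\alpha)\big)\Big|\Big\},\tag{7.1}$$
where the supremum is over leaves $t$, patterns $\tau$ and signs $\varepsilon_\beta,\varepsilon'_\alpha$. Define $\phi:B(\ell_2(\mathcal N))\to B(X,Y)$ by
$$(\phi(a)x)(v,w,z)=a_{vw}x_z.$$

If $(v,w,z)\in\mathcal E$, then $v$ or $w$ is an initial segment of $z$. Hence $\|\phi(a)x\|_2^2\le2N\|a\|^2\|x\|^2$. Since $r,s,k$ are injective in a pattern, each sum in (7.1) has modulus at most $\sqrt n\,\|a\|\|x\|$ when $f=\phi(a)x$. So $\|\phi\|\le1$. The coordinate functionals span a dense subspace of $Y^*$, so $\phi$ is normal.

Given a splitting, put
$$m^t(i,j,k)=\big(\phi_L(e_{t|i,\,t|j})\,e_{t|k}\big)\big(t|(i,j,k)\big).$$
Fix a pattern $\tau$, written $\tau(\beta,\alpha)=(i_{\beta\alpha},j_{\beta\alpha},k_\beta)$, and a contraction $w\in\mathbb M_n$. For independent random signs $\sigma_\beta,\sigma'_\beta,\varepsilon'_\alpha$, take
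$$a=\sum_{\beta,\alpha}w_{\beta\alpha}\sigma_\beta\varepsilon'_\alpha\,e_{t|i_{\beta\alpha},\,t|j_{\beta\alpha}},\qquad
x=\frac1{\sqrt n}\sum_\beta\sigma'_\beta\,e_{t|k_\beta}.$$
Both have norm at most one. Apply to $\phi_L(a)x$ the functional in (7.1) with $\varepsilon_\beta=\sigma_\beta\sigma'_\beta$. Its average value is $n^{-1}\sum w_{\beta\alpha}m^t(\tau(\beta,\alpha))$. Hence
$$\|m^t\circ\tau\|_1\le n\|\phi_L\|.$$
In particular, the functions $m^t$ are uniformly bounded. Their iterated ultralimit $m=\lim_{t_1}\cdots\lim_{t_N}m^t$ satisfies the same inequality.

If $i<k<j$, fix $t|k$ and let $t_j\to\infty$. Left continuity of $\phi_L$ gives $m(i,j,k)=0$, as in Step 4 above. If $j<k<i$, right continuity of $\phi-\phi_L$ gives $m(i,j,k)=1$. Thus $m$ is separating, and Lemma 4.1 gives $\|\phi_L\|>C$.

Identify each $B(\ell_2(\mathcal N))$ with $B(\ell_2)$, and take the $\ell_2$-direct sum over $C=1,2,\dots$. This gives a normal map $\Phi:B(\ell_2)\to B(X',Y')$ that does not split, with $X'$ and $Y'$ separable and reflexive. Take $W=X'\oplus_2Y'$, and let $a$ act by $(x,y)\mapsto(0,\Phi(a)x)$. ∎

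## 8. Proofs of the main theorems

We use one observation twice. Suppose that $\iota:M'\to M$ is a normal \*-embedding and that $E:M\to M'$ is a normal linear map with $E\iota=\mathrm{id}$. If a normal map $\phi$ on $M'$ does not split, then neither does $\phi E$. Indeed, composing a splitting of $\phi E$ with $\iota$ would split $\phi$.

### Proof of Theorem A

Assume (1). The finite summand is covered by Theorem 2.1, so we may suppose that $M$ is atomic.

If $X$ is complemented in a space $Y$ with an unconditional finite-dimensional decomposition, regard $\phi$ as a map into $B(X,Y)$. Split it by Proposition 3.1 and compose with the projection onto $X$. Theorem 2.1 then gives (3).

For (2), note that $M$ has a norm-separable weak\*-dense subalgebra. By normality, $H$ is an orthogonal sum of separable subspaces that reduce $\phi(M)$. On each of these, Proposition 3.1 gives a splitting with $\|\phi_L\|\le3\|\phi\|$. The direct sum of these splittings is a splitting of $\phi$.

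Each of (2) and (3) implies (4).

Finally, suppose that (1) fails. Then $M$ has a nonzero direct summand $M_1$ that is properly infinite and diffuse. Every diffuse σ-finite algebra has a faithful normal state with diffuse centralizer [HU, Lemma 2.1]. This centralizer contains a unital copy of $L_\infty[0,1]$. The modular group fixes this copy, so it is the range of a normal conditional expectation on $M_1$ [T, Theorem IX.4.2].

Since $M_1\cong M_1\bar\otimes B(\ell_2)$, the observation applies with $M'=\mathcal M$. By Corollary 6.2 and Theorem 2.1, $(M,\ell_p)$ fails the dilation property for every $p\in[2,\infty)$. ∎

### Proof of Theorem B

Theorem 2.1 gives (1)⇒(2) and the positive assertion about separability. The implications (2)⇒(3) and (2)⇒(4)⇒(5) are immediate.

Suppose that $M\subset B(H)$ is not finite. Its properly infinite summand $M_1\cong M_1\bar\otimes B(\ell_2)$ has a normal expectation onto $1\otimes B(\ell_2)$. By Proposition 7.1, the observation and Theorem 2.1, (5) fails.

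Next, choose partial isometries $v_n\in M$ with a common final projection $e\ne0$ and mutually orthogonal initial projections $f_n$. Let $J$ be a conjugation on $H$, and consider the transpose map $\phi(a)=Ja^*J$, which is normal. Take a unit vector $\xi\in eH$ and put $x=J\xi$.

Then $v_n\to0$ strongly, while $\|\phi(v_n)x\|=1$. By Theorem 2.1, $\phi$ has no normal homomorphic dilation. So (3) fails.

Now let $\phi=S\pi(\cdot)T$ be any homomorphic dilation, and put $f_I=\sum_{n\in I}f_n$ for $I\subset\mathbb N$. If $n\in I\setminus I'$, then
$$S\pi(v_n)\big(\pi(f_I)-\pi(f_{I'})\big)Tx=\phi(v_n)x,$$
which has norm one. The uncountably many vectors $\pi(f_I)Tx$ are therefore uniformly separated, and the dilation space is not separable. ∎

**Remark.** The Hilbert space counterexamples in Theorem A can be made self-adjoint and normalized. If $\phi$ does not split, put
$$\psi(a)=\begin{pmatrix}0&\phi(a^*)^*\\ \phi(a)&0\end{pmatrix},\qquad U(a)=\psi(a)+\omega(a)\big(I-\psi(1)\big),$$
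where $\omega$ is a normal state. Then $U(1)=I$, each $U(P)$ is self-adjoint for a projection $P$, and $U$ does not split. We do not decide whether a counterexample can also be positive.
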